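\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{main}{Main Theorem}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\Fr}{\operatorname{Frac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\KK}{\mathbf K}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gh}{\widehat\Gamma}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}

\title[Elimination of limit key polynomials]{Elimination of limit key polynomials in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an extremal or a tame valued field, of any rank and characteristic. Let $F/K$ be an immediate function field whose valuation is determined by its restriction to a finite-dimensional subspace. We prove that $F$ is henselian rational, in coordinates that require no limit key polynomials. In particular, $K$ is existentially closed in $F$. The transcendence degree is arbitrary; when it is one, the finiteness hypothesis is automatic and we recover Kuhlmann's theorem for tame fields.

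The proof attaches to $K$ a pro-unipotent group scheme and shows that it is split.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K(x)/K$ be an immediate transcendental extension of valued fields. In the simplest case, the valuation on $K[x]$ is the stable limit of a continuous chain of degree one, and $x$ is said to be of \emph{transcendental type}. In all other cases, limit key polynomials appear. These polynomials, whose invariants were studied in \cite{LKP}, carry the defect. They obstruct both local uniformization and the model theory of valued fields, so one would like to remove them by changing coordinates.

An immediate function field $F/K$ is \emph{henselian rational} if its henselization is
$$F^h=K(y_1,\dots,y_n)^h$$
for some transcendence basis $y_1,\dots,y_n$. Kuhlmann proved that this holds when $n=1$ and $K$ is tame \cite{K19}; see \cite{T10,DL,DuG} for other approaches and variants, all for $n=1$. His theorem underlies local uniformization after a finite extension \cite{KK} and the Ax--Kochen--Ershov principle for tame fields \cite{K16}.

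Both applications proceed one variable at a time, passing to a large algebraic extension after each step. This method does not reach imperfect fields such as the models of the theory of $\mathbb F_q((t))$. There, additive polynomials in several variables create new obstructions, and a henselian defectless field need not be existentially closed in its immediate extensions \cite{K01}. The axiom proposed as a remedy is \emph{extremality} \cite{AKP}: for every $f\in K[Y_1,\dots,Y_m]$, the set
$$\{v(f(b))\mid b\in\OO_v^m\}\subset vK\cup\{\infty\}$$
has a maximum. All models of the theory of $\mathbb F_q((t))$ are extremal. Kuhlmann asks whether extremal fields are existentially closed in their maximal immediate extensions \cite[Problem 13]{K25}.

We treat all variables at once, under a finiteness condition on the valuation. Call $F/K$ \emph{finitely determined} if $F$ has a finite-dimensional $K$-subspace on which no other extension of $v|_K$ to $F$ takes the same values as $v$.

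\begin{main}
Let $K$ be extremal or tame, and let $F/K$ be a finitely determined immediate function field of transcendence degree $n$. Then $F^h=K(y_1,\dots,y_n)^h$, where each $y_i$ is of transcendental type over $K(y_1,\dots,y_{i-1})^h$. In particular, $K$ is existentially closed in $F$ as a valued field.
\end{main}

There is no restriction on $n$, the rank, the characteristics or the degree of imperfection. The hypothesis on $F$ always holds for $n=1$. It also holds for every finite immediate extension of $K(x_1,\dots,x_n)$, whatever its defect, if the valuation on $K[x_1,\dots,x_n]$ is a stable limit of monomial valuations (Lemma \ref{examples}). It is not automatic for $n\ge2$, and we do not settle Kuhlmann's question for arbitrary immediate extensions. The results on resolution of singularities announced in \cite{PS} are not used.

In section \ref{secNorms} we construct an immediate extension $L/K$ over which the relevant normed spaces acquire orthogonal bases. In section \ref{secGroup} we observe that $\gr(L\ot_KL)$ is the Hopf algebra of a pro-unipotent group, and we deduce from extremality that this group is split. It follows that $\gr(F\ot_KL)$ is a union of polynomial rings over $\gr F$ (Theorem \ref{polynomial}); no finiteness hypothesis is needed for this. In section \ref{secHR} we lift the variables of these rings to $F^h$, and treat higher rank by induction.

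Several ingredients are classical. We use graded reduction as in \cite{T04} and Sweedler's coring \cite{Sw}. The reduction of additive polynomials in Proposition \ref{free} is the one familiar from Tits' theory of wound groups and from \cite{DK}. Theorem \ref{polynomial} rests on a graded form of Rosenlicht's description of homogeneous spaces under split groups \cite{Ros}.

\section{Preliminaries}

\subsection{Valued fields}
We write $vK$, $Kv$, $\OO_v$, $K^h$ and $\widehat K$ for the value group, residue field, valuation ring, henselization and completion of $(K,v)$. A coarsening $w$ of $v$ may be trivial or equal to $v$; it leaves a valuation $\bar v$ on $Kw$. The superscript $h$ always refers to $v$ or $\bar v$.

If $F/K$ is immediate, the coarsenings of $v$ on $K$ and on $F$ correspond bijectively, $wF=wK$, and $Fw/Kw$ is immediate for $\bar v$. We use the following known facts.

\begin{itemize}
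\item[(F1)] Extremal fields and tame fields are henselian and defectless. If $K$ is extremal or tame, then so is $(Kw,\bar v)$. A tame field is perfect, and its value group is divisible by the residual characteristic exponent \cite{AKP}, \cite[Lem.4.1]{AK}, \cite{K16}.
\item[(F2)] If $K$ is henselian and defectless, then so are $(K,w)$ and $\widehat K$ (see \cite{K10b} for $\widehat K$ in positive characteristic). Every immediate extension of $K$ is then regular, since an orthogonal basis of a finite extension of $K$ stays orthogonal over it.
\item[(F3)] The field $F^h$ is $w$-henselian, lies in the $w$-inertia field of $F$, and has residue field $(Fw)^h$.
\item[(F4)] Let $N/K$ be a valued function field for which Abhyankar's inequality is an equality. The extensions of residue fields and of value groups are finitely generated. If $K$ is defectless, then so is $N$ \cite{K10a}.
\item[(F5)] A henselian field is separably closed in its completion. In an immediate extension of a complete field, finite-dimensional subspaces are closed.
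\end{itemize}

We say that $K$ is of \emph{extremal type} if it is henselian and defectless, and has a dense subfield which is extremal or tame. By (F1) and (F2), this property passes to $\widehat K$ and to every $(Kw,\bar v)$.

\begin{lemma}\label{unram}
Let $N_0$ be a defectless field and $M$ a subextension of its inertia field. Every immediate algebraic extension $N$ of $M$ lies in the henselization of $M$.
\end{lemma}

\begin{proof}
The field $N$ has the same value group as $N_0$, and a separable residue extension. As $N_0$ is defectless, $N$ lies in the inertia field. Henselian subextensions of the inertia field are determined by their residue fields.
\end{proof}

\subsection{Elements of transcendental type}
Let $B(y)/B$ be a transcendental extension of valued fields. Denote the Hasse derivatives by $\partial_b$. For a non-constant $g\in B[Y]$, one has \cite[Sec.2]{LKP}
\begin{equation}\label{eps}
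\epsilon(g):=\max_{b\ge1}\frac{v(g(y))-v(\partial_bg(y))}{b}=\max\{v(y-\theta)\mid g(\theta)=0\}.
\end{equation}
The element $y$ is of \emph{transcendental type} over $B$ if for every such $g$ there is $c\in B$ with $v(y-c)>\epsilon(g)$. Equivalently, $y$ is a limit of a pseudo-convergent sequence of transcendental type \cite{Kap}. By (\ref{eps}), this property passes to algebraic extensions and to dense subfields of $B$.

If $B$ is henselian and $y$ is of transcendental type, then $B$ is existentially closed in $B(y)^h$. Indeed, the sequence has a limit in a saturated elementary extension of $B$, and $B(y)^h$ embeds there by \cite[Thm.2]{Kap}.

\subsection{Finitely determined valuations}

\begin{definition}
Let $F/K$ be an immediate function field. A $K$-subspace $V\subset F$ \emph{determines} $v$ if $v$ is the only extension $v'$ of $v|_K$ to $F$ such that $v'(f)=v(f)$ for all $f\in V$. The extension is \emph{finitely determined} if some finite-dimensional subspace determines $v$.
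\end{definition}

\begin{lemma}\label{examples}
An immediate function field $F/K$ is finitely determined in each of the following cases.
\begin{enumerate}
\item $F$ is finite over a finitely determined subextension.
\item $F=K(x_1,\dots,x_n)$, and for each non-zero polynomial $f$ there is $c\in K^n$ such that $v(\partial_If(c)\,(x-c)^I)>v(f(c))$ for all multi-indices $I\ne0$.
\item $K$ is henselian and defectless, and $F$ has transcendence degree one.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the valuation of the subfield has finitely many extensions to $F$, and finitely many elements distinguish them. In (2), the span of $1,x_1,\dots,x_n$ determines $v$. In (3), every $x\in F\setminus K$ is of transcendental type \cite{Kap}, so (2) and (1) apply.
\end{proof}

\begin{lemma}\label{inherit}
Suppose that $V\ni1$ determines $v$.
\begin{enumerate}
\item For any coarsening $w$, the image $\overline V$ of $V\cap\OO_w$ in $Fw$ determines $\bar v$.
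\item The space $\widehat KV$ determines the valuation of $F\widehat K\subset\widehat F$ over $\widehat K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every non-zero element of $V$ is a $K$-multiple of a $v$-unit. Hence, if a valuation on $Fw$ agrees with $\bar v$ on $\overline V$, its composite with $w$ agrees with $v$ on $V$.

(2) A valuation $v'$ that agrees with $v$ on $\widehat KV$ does so on $F$ and on $\widehat K$. Given $g=\sum f_ic_i\ne0$, with $f_i\in F$ and $c_i\in\widehat K$, choose $c_i'\in K$ such that $v(f_i(c_i-c_i'))>v(g)$. Then $v'(g)=v(\sum f_ic_i')=v(g)$.
\end{proof}

\section{Almost split norms}\label{secNorms}

\subsection{Basic properties}
Let $(K,w)$ be a valued field with value group $\Gamma$. A \emph{norm} on a $K$-vector space $V$ is a map $\nu$ to $\Lambda\cup\{\infty\}$, for an ordered group $\Lambda\supset\Gamma$, such that
$$\nu(cf)=w(c)+\nu(f),\qquad \nu(f+g)\ge\min\{\nu(f),\nu(g)\},\qquad \nu^{-1}(\infty)=0.$$
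A family $(e_i)$ is \emph{$\ve$-orthogonal} if $\nu(\sum c_ie_i)\le\min\nu(c_ie_i)+\ve$ for all $c_i\in K$, and \emph{orthogonal} if this holds for $\ve=0$. The space is \emph{split} if all its finite-dimensional subspaces have orthogonal bases. By Gaussian elimination, a finite-dimensional space with an orthogonal basis is split, and each subspace has an orthogonal complement.

Suppose that $\Gamma$ is \emph{dense}; that is, it is non-zero and has no least positive element. Let $\Gh$ be its completion, an ordered group in which $\Gamma$ is dense. A space with a $\Gh$-valued norm is \emph{almost split} if its finite-dimensional subspaces have $\ve$-orthogonal bases for all $\ve>0$. In finite dimension, this means that the norm is a uniform limit of split norms.

For finite-dimensional $V'\subset V$, and for tensor products over $K$, put
$$\nu(f+V')=\sup_{g\in V'}\nu(f+g),\qquad \nu(t)=\sup_{t=\sum f_i\ot g_i}\ \min_i\,\bigl(\nu(f_i)+\nu(g_i)\bigr).$$
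For split spaces the suprema are attained and define split norms; products of orthogonal bases are orthogonal. Changing one of the given norms by at most $\ve$ changes these norms by at most $\ve$. Hence, for almost split spaces the suprema exist in $\Gh$ and define almost split norms. Properties (N1) and (N2) below follow from the split case by passing to the limit, and (N3) follows from the defining formula.

\begin{itemize}
\item[(N1)] We have $\nu(f\ot g)=\nu(f)+\nu(g)$. Tensor norms are associative, and compatible with subspaces and quotients.
\item[(N2)] If $L/K$ is an almost split valued field, then $V\ot L$ is almost split over $L$, and $(V\ot L)\ot_L(L\ot W)=V\ot L\ot W$ isometrically.
\item[(N3)] If $F$ and $L$ are almost split valued fields, then $\nu(tt')\ge\nu(t)+\nu(t')$ on $F\ot L$. Let $\mu$ be a valuation on $F\ot L$, possibly with support, that induces $w$ on both factors and takes values in a group $\Lambda\supset\Gh$. If $\Gamma_{>0}$ is coinitial in $\Lambda_{>0}$, then $\mu\ge\nu$.
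\end{itemize}

\subsection{A splitting field}

\begin{proposition}\label{L}
If $\Gamma$ is dense, there is an immediate almost split extension $L/K$ such that all almost split $L$-spaces are split.
\end{proposition}

\begin{proof}
Call \emph{narrow} a nested family of balls $B_\ve$, $\ve>0$, of radii $\rho-\ve$, where $\rho\in\Gh$. Suppose that an immediate almost split extension $L/K$ has a narrow family with empty intersection. By \cite[Thms.2,3]{Kap}, there is an immediate extension $L(\xi)$ such that $\xi$ lies in all these balls, and $w(g(c))$ is constant for $c$ in a small $B_\ve$ whenever $\deg g<[L(\xi):L]$.

Such a $g$ has no root lying in all the balls, so $\epsilon(g)<\rho$. If $\deg g\le m$ and $c\in B_\ve$, Taylor's formula at $\xi$ gives
$$w\bigl(\partial_bg(c)(\xi-c)^b\bigr)\ge w(g(\xi))-m\ve,\qquad\forall\,b\ge0.$$
Thus $1,\xi-c,\dots,(\xi-c)^m$ is $m\ve$-orthogonal for $m<[L(\xi):L]$. Clearing denominators, we see that $L(\xi)$ is almost split over $L$, hence over $K$. Unions of chains of almost split extensions are almost split, and immediate extensions of $K$ have bounded cardinality. Therefore we reach a field $L$ in which all narrow families have a common point.

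Let $V=V'+Lf$ be almost split over this field, and suppose by induction that $V'$ has an orthogonal basis $(e_i)$. Put $\rho=\nu(f+V')$, and choose $c_i(\ve)$ with $\nu(f-\sum c_i(\ve)e_i)\ge\rho-\ve$. For each $i$, the balls of centre $c_i(\ve)$ and radius $\rho-\nu(e_i)-\ve$ have a common point $c_i$. Then $f-\sum c_ie_i$ has norm $\rho$, so it is orthogonal to $V'$.
\end{proof}

\subsection{Norms on function fields}
Let $F/K$ be a function field of transcendence degree $n$. We say that it is \emph{$w$-Abhyankar} if $Fw/Kw$ has transcendence degree $n$. The next lemma is known in the language of definable types \cite{HL}.

\begin{lemma}\label{abh}
If $(K,w)$ is henselian and defectless, and $F/K$ is $w$-Abhyankar, then $F$ is split over $K$.
\end{lemma}

\begin{proof}
We may assume that $w$ is non-trivial. Let $V\subset F$ have basis $f_1,\dots,f_N$. Suppose first that $K$ is algebraically closed. Choose a transcendence basis $z$ on which $w$ is the Gauss valuation, and $h\in F$ such that $w$ is the only extension of this Gauss valuation with $w(h)>0$. Take a model of $F$ on which $z$, $h$ and the $f_i$ are regular. Then $w(\sum c_if_i)$ is the value of $\sum c_if_i$ at any point where $z$ is generic in $\OO^n$ and $w(h)>0$.

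The generic type of $\OO^n$ is definable in the theory of algebraically closed valued fields. Hence this norm is a definable function of $c\in K^N$. By model completeness, the same formula defines a norm over a maximal immediate extension of $K$. All norms over a maximal field are split, and the existence of an orthogonal basis transfers back to $K$.

In general, the first case shows that $K'V$ is split over some finite extension $K'/K$. Since $K'$ is split over $K$, so are $K'V$ and its subspace $V$.
\end{proof}

\begin{lemma}\label{almost}
Let $(K,v)$ be henselian and defectless, $F/K$ an immediate function field, and $w$ a coarsening with dense value group. Suppose that $F/K$ is $w'$-Abhyankar for all proper coarsenings $w'$ of $w$. If there is a finest such $w'$, suppose also that $Fw'$ and $\widehat{Kw'}$ are linearly disjoint over $Kw'$. Then $F^h$ is almost split over $(K,w)$.
\end{lemma}

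\begin{proof}
The hypotheses pass to finite subextensions of $F^h/F$, because linear and algebraic disjointness are equivalent for regular extensions. So it suffices to treat a finite-dimensional $V\subset F$. By Lemma \ref{abh}, it has a $w'$-orthogonal basis for each $w'$.

If there is no finest $w'$, every $\ve>0$ lies above some non-zero convex subgroup of $wK$. A basis orthogonal for the corresponding $w'$ is $\ve$-orthogonal for $w$.

If $w'$ is the finest one, then $w$ induces a valuation of rank one on $Fw'$. The reduction $\overline V\subset Fw'$ has the same dimension as $V$, and $\overline V\ot\widehat{Kw'}$ embeds in $\widehat{Fw'}$. A finite-dimensional normed space over a complete field of rank one has $\ve$-orthogonal bases \cite[Sec.2.6]{BGR}. By density we may take one in $\overline V$, and lift it to $V$.
\end{proof}

\section{The unipotent group of a valued field}\label{secGroup}

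In this section, $(K,v)$ is of extremal type and $w$ is a coarsening with dense value group $\Gamma$. All norms and graded objects refer to $w$. We fix $L$ as in Proposition \ref{L}, and let $p$ be the characteristic exponent of $Kw$.

\subsection{The Hopf algebra}
For a normed space $V$, let $\gr V=\bigoplus_\gamma V_{\ge\gamma}/V_{>\gamma}$, and denote initial terms by $\inn$. The ring
$$\KK=\gr K=\gr L$$
is a graded field: its non-zero homogeneous elements are units. Hence graded $\KK$-modules are free. For $V$ almost split, put
$$\omega(V)=\gr(V\ot L),\qquad \HH=\omega(L).$$
Since $V\ot L$ is split over $L$, we have $\omega(V/V')=\omega(V)/\omega(V')$. By (N2), we also have $\gr(V\ot L\ot L)=\omega(V)\ot_\KK\HH$. Thus the isometry $f\ot l\mapsto f\ot1\ot l$ induces
$$\delta\colon\omega(V)\longrightarrow\omega(V)\ot_\KK\HH .$$

The two maps $\gr L\to\HH$ coincide, because $\gr L=\gr K$. Consequently, the usual Hopf algebroid structure on $L\ot L$ makes $\HH$ a commutative graded \emph{Hopf algebra} over $\KK$. Its comultiplication is $\delta$, its counit comes from multiplication, and its antipode exchanges the factors. Each $\omega(V)$ is a comodule, and $\delta$ is multiplicative if $V$ is a valued field. An element $a$ is \emph{invariant} if $\delta(a)=a\ot1$.

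\begin{lemma}\label{inv}
The invariants of $\omega(V)$ are the elements of $\gr V$. If $V$ has finite dimension, then $\omega(V)$ has a flag of graded subcomodules with trivial quotients.
\end{lemma}

\begin{proof}
Elements of $\gr V$ are clearly invariant. Conversely, let $t=\sum f_i\ot l_i$ have an invariant initial term. For some $\ve>0$,
$$\nu\Bigl(\sum f_i\ot1\ot l_i-\sum f_i\ot l_i\ot1\Bigr)>\nu(t)+\ve .$$
As $L$ is almost split, the span of $1$ and the $l_i$ has a $K$-linear form $\lambda$ with $\lambda(1)=1$ and $w(\lambda(l))\ge w(l)-\ve$. Applying $\lambda$ to the third factor, we get $\nu(f\ot1-t)>\nu(t)$, where $f=\sum\lambda(l_i)f_i$.

For the second statement, apply $\omega$ to a full flag of $V$.
\end{proof}

In particular, a non-zero graded subcomodule of $\omega(V)$ contains a non-zero homogeneous invariant. Let $\tilde k=\Fr\KK$, an infinite field. Each finitely generated graded Hopf subalgebra $\HH'\subset\HH$ defines a unipotent algebraic group scheme
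$$G(\HH')=\operatorname{Spec}(\HH'\ot_\KK\tilde k).$$

\subsection{Primitive elements}
An element $u\in\HH$ is \emph{primitive} if $\delta(u)=u\ot1+1\ot u$. For $y\in L$, write $dy=y\ot1-1\ot y$. Then
\begin{equation}\label{dist}
\nu(dy)=\sup\{w(y-c)\mid c\in K\}.
\end{equation}
One inequality holds because $dy=d(y-c)$, and the other follows by projecting to $(L/K)\ot L$. For $y\notin K$ the supremum is not attained, as $L/K$ is immediate.

Every non-zero homogeneous primitive $u$ has the form $\inn(dy)$. Indeed, its class in $\HH/\KK=\omega(L/K)$ is invariant. By Lemma \ref{inv} it is the class of some $\inn(dy)$, and both elements are killed by the counit.

If $p>1$, the primitive elements form a graded module over the twisted polynomial ring $\KK[\phi]$, where $\phi(u)=u^p$. Extremality is used only in the next result.

\begin{proposition}\label{free}
Suppose $p>1$. Every finitely generated graded $\KK[\phi]$-module of primitive elements is free.
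\end{proposition}

\begin{proof}
Consider homogeneous generating families of minimal cardinality, and suppose that one of them has a non-trivial relation. We may take it homogeneous, of degree $\rho$ say, and write it as
$$A_1(u_1)+\dots+A_m(u_m)=0,$$
where each $A_i\in\KK[Y]$ is a non-zero additive polynomial with leading term $\alpha_iY^{q_i}$. Choose the family and the relation so that $\sum q_i$ is minimal.

\medskip\noindent{\bf Claim.} There is no equality $\sum_{i\in S}\alpha_i\lambda_i^{q_i}=0$ with $S\ne\emptyset$, all $\lambda_i\in\KK$ non-zero and homogeneous, and all terms of equal degree.\medskip

Otherwise, we may assume that $1\in S$ and that $q_1$ is the largest exponent in $S$. After dividing $\lambda_i$ by $\lambda_1^{q_1/q_i}$, we have $\lambda_1=1$. Replace $u_i$ by the homogeneous element $u_i-\lambda_iu_1^{q_1/q_i}$, for $i\in S\setminus\{1\}$. This lowers the degree of the relation in $u_1$ and preserves the other $A_i$, against minimality. The Claim follows.

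Write $u_i=\inn(dy_i)$ and $\rho_i=\deg u_i$. Let $K_0$ be a dense subfield of $K$ which is extremal or tame. Lift the non-zero coefficients of $\sum A_i(Y_i)$ to obtain $f\in K_0[Y_1,\dots,Y_m]$. Choose $\eta>0$ with $q_i\eta<w(p)$ for all $i$; this is no condition in characteristic $p$. On tuples whose $i$-th entry has norm at least $\rho_i-\eta$, the polynomial $f$ is additive modulo elements of norm greater than $\rho$.

By (\ref{dist}), we may assume that $w(y_i)>\rho_i-\eta$. Then the relation says that $\nu(d(f(y)))>\rho$. By (\ref{dist}) again, there is $a\in K_0$ with $w(f(y)-a)>\rho$.

Choose $r_i\in K_0$ with $\rho_i-\eta<w(r_i)<w(y_i)$. Take $b\in K_0^m$ with $b_i\in r_i\OO_v$, and write $w(b_i-y_i)=\rho_i-\ve_i$. All $\ve_i$ are positive, and they can be made arbitrarily small. In the part of $f(b-y)$ involving $b_i-y_i$, the term of degree $q_i$ is the only one of least value, and this value is $\rho-q_i\ve_i$. Since $\gr L=\KK$, the Claim shows that these terms do not cancel. Hence
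\begin{equation}\label{nomax}
w(f(b)-a)=w(f(b-y))=\rho-\max_i\,q_i\ve_i .
\end{equation}
Thus $v(f(b)-a)$ has no maximum on $\prod r_i\OO_v$, and $K_0$ is not extremal.

If $K_0$ is tame, then $\KK$ is perfect by (F1), and the Claim forces $m=1$. But $y_1$ is of transcendental type over the henselian defectless field $(K,w)$. So $w(f(b)-a)$ is constant for $b$ close to $y_1$, contradicting (\ref{nomax}).
\end{proof}

\subsection{The group is split}
A unipotent group is \emph{split} if it is an iterated extension of copies of $\Ga$. Quotients and extensions of split groups are split.

\begin{theorem}\label{split}
Every group $G=G(\HH')$ is split. If $G\ne1$, there is a non-trivial central homomorphism $\Ga\to G$ induced by a graded map $\HH'\to\KK[s]$, for a suitable degree of $s$.
\end{theorem}

\begin{proof}
We show that the quotients $G_i/G_{i+1}$ of the lower central series are split. This is standard if $p=1$, so let $p>1$.

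Put $C=G/[G,G]$, and let $\mathsf V$ be the Verschiebung. Commutative affine algebraic groups killed by $\mathsf V$ are anti-equivalent to finitely generated $\tilde k[\phi]$-modules, through $\Hom(-,\Ga)$ \cite[IV, \S3, no.6]{DG}. The module of $C/\mathsf VC$ is $\Hom(G,\Ga)$, which is spanned by the primitive elements of $\HH'$. It is free by Proposition \ref{free}, so $C/\mathsf VC$ is a vector group. Each $\mathsf V^jC/\mathsf V^{j+1}C$ is a quotient of a Frobenius twist of $C/\mathsf VC$, and $\mathsf V^jC=0$ for large $j$. Hence $C$ is split.

The commutator is a bi-additive morphism
$$C\times G_i/G_{i+1}\longrightarrow G_{i+1}/G_{i+2}$$
whose image generates the target. As $C(\tilde k)$ is schematically dense in $C$, the target is generated by the images of the homomorphisms $[c,-]$, for $c\in C(\tilde k)$. By induction on $i$, it is split. Thus $G$ is split.

If $G\ne1$, the last non-trivial $G_i$ contains a copy of $\Ga$. We get a Hopf map $\psi\colon\HH'\to\tilde k[s]$ with central image. The lowest degree defines a valuation $\operatorname{ord}$ on $\tilde k$, with graded algebra $\KK$. Extend it to $\tilde k[s]$ as a Gauss valuation. We take $\operatorname{ord}(s)\in\Gh\ot\mathbb Q$ minimal such that $\operatorname{ord}\psi(h)\ge\deg h$ for all $h$ in a finite set of homogeneous algebra generators killed by the counit.

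For $h$ homogeneous, let $\psi_0(h)$ be the class of $\psi(h)$ in degree $\deg h$. Then $\psi_0\colon\HH'\to\KK[s]$ is a graded Hopf map, non-trivial by minimality. It kills every homogeneous element killed by $\psi$. Centrality is the vanishing of certain homogeneous elements, obtained by expanding $\delta-\delta^{\mathrm{op}}$ in a homogeneous basis of the first factor. So $\psi_0$ is central too.
\end{proof}

\subsection{The graded algebra of a tensor product}

\begin{theorem}\label{polynomial}
Let $F$ be an almost split valued field extension of $(K,w)$. Let $V\subset F$ be finite-dimensional, and let $A\subset\omega(F)$ be the algebra generated by $\gr F$ and $\omega(V)$. Then
$$A=(\gr F)[\eta_1,\dots,\eta_d]$$
is a polynomial ring in homogeneous elements satisfying
$$\delta(\eta_i)-\eta_i\ot1\in(\gr F)[\eta_1,\dots,\eta_{i-1}]\ot\HH .$$
In particular, $\omega(F)$ is a domain, and the tensor norm on $F\ot L$ is a valuation.
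\end{theorem}

\begin{proof}
We prove this for every graded subalgebra $A\supset\gr F$ of $\omega(F)$ such that $\delta(A)\subset A\ot\HH'$ for some finitely generated $\HH'$. We argue by induction on the dimension of $G=G(\HH')$. If it is zero, then $G=1$, and $A=\gr F$ by Lemma \ref{inv}.

Otherwise, let $N$ be the image of the homomorphism of Theorem \ref{split}. The quotient $G/N$ is defined by a graded Hopf subalgebra of $\HH'$, so the induction hypothesis applies to $A'=A^N$. Suppose $A\ne A'$, and write the action of $\Ga$ as $a\mapsto\sum D_j(a)s^j$. The operators $D_j$ are homogeneous, commute with $G$, and satisfy $D_iD_j=\binom{i+j}iD_{i+j}$. The \emph{order} of $a$ is the largest $j$ with $D_ja\ne0$.

Let $q$ be the least positive order. The elements $D_qa$, for $a$ of order at most $q$, form a non-zero graded $G$-stable ideal of $A'$. It contains a non-zero homogeneous invariant, which is a unit. So there is a homogeneous $\eta$ of order $q$ with $D_q\eta=1$.

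For $0<i<q$, the element $D_i\eta$ has order less than $q$, so it lies in $A'$. Hence $\binom qi=0$ in $\KK$, and $q$ is a power of $p$. Let $a$ have order $m=jq+r$, with $0\le r<q$. Then $D_{jq}a\in A'$, whereas $D_rD_{jq}a=\binom mrD_ma=D_ma\ne0$. Therefore $r=0$, and $a-D_m(a)\eta^j$ has smaller order or vanishes. This proves $A=A'[\eta]$, and comparison of orders shows that $\eta$ is transcendental over $A'$.

Finally, $\delta(\eta)-\eta\ot1$ is killed by $D_j\ot1$ for all $j\ge q$, so it lies in $A'\ot\HH$.
\end{proof}

\section{Henselian rationality}\label{secHR}

In this section, $(K,v)$ is of extremal type and $F/K$ is an immediate function field of transcendence degree $n$.

\subsection{Transcendence degree of the graded algebra}

\begin{proposition}\label{trdeg}
Let $V\ni1$ be a finite-dimensional subspace which generates $F$ and determines $v$. Let $w$ be a coarsening of $v$.
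\begin{enumerate}
\item If $V$ is split for $w$, then $F/K$ is $w$-Abhyankar.
\item If $wK$ is dense and $F$ is almost split for $w$, then $\omega(F)$ has transcendence degree $n$ over $\KK$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), put $L=K$. Let $(\Omega,w)$ be an algebraically closed valued extension of $K$ containing $F$ and $L$. In case (2), we take $w\Omega\supset\Gh$, and coarsen so that $\Gamma_{>0}$ is coinitial in $(w\Omega)_{>0}$.

Take an orthogonal basis of $V\ot L$, and rescale it by elements of $\Omega$ to obtain $e_1,\dots,e_N$ of norm zero. In case (1) we rescale within $K$, so that $e_i\in V$. The ring $F\ot\Omega$ is a domain by (F2). Put
$$R=\OO_\Omega[e_1,\dots,e_N]\subset F\ot\Omega .$$
The multiplication map $F\ot\Omega\to\Omega$ sends $R$ into $\OO_\Omega$; in case (2) this is (N3). Let $\mathfrak m$ be the kernel of the resulting map $R\to\Omega w$.

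The special fibre of $R$ has pure dimension $n$ \cite[14.3.10]{EGA}. Let $\mathfrak q\subset\mathfrak m$ be the prime of one of its components, and let $\mu$ be a valuation on $\Fr R$ dominating $R_{\mathfrak q}$. Some $n$ of the $e_i$, say $e_1,\dots,e_n$, have algebraically independent $\mu$-residues over $\Omega w$. By Abhyankar's inequality, $\mu$ has value group $w\Omega$.

We claim that $\mu|_F=w$. Refine $\mu$ to a valuation $\mu'$ dominating $R_{\mathfrak m}$. Its residue field contains $R/\mathfrak m=\Omega w\supset Fw$. Extend $\bar v$ from $Fw$ to this residue field, compose with $\mu'$, and let $v'$ be the restriction to $F$. It extends $v|_K$. If $f\in V$ has $v(f)=0$, then $f\ot1\in R$, and its class modulo $\mathfrak m$ is the $w$-residue of $f$. So $v'(f)=0$. It follows that $v'$ agrees with $v$ on $V$, and hence $v'=v$. Thus $\mu|_F$ is a coarsening of $v$ inducing $w$ on $K$, which proves the claim.

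This gives (1). In case (2), we have $\mu\ge\nu$ on $F\ot L$ by (N3). On polynomials in the first $n$ basis vectors, $\mu$ is a Gauss valuation, and $\nu$ is at least this Gauss valuation. So the two agree there, and the initial terms of these vectors in $\omega(F)$ are algebraically independent. The opposite bound is Abhyankar's inequality.
\end{proof}

\subsection{Choice of coordinates}

\begin{proposition}\label{coord}
Let $w$ be a non-trivial coarsening of $v$ such that one of the following holds.
\begin{enumerate}
\item $F/K$ is $w$-Abhyankar.
\item $wK$ is dense, $F^h$ is almost split for $w$, and $\omega(F)$ has transcendence degree $n$ over $\KK$.
\end{enumerate}
Then $Fw/Kw$ is finitely generated. If the conclusion of the Main Theorem holds for $Fw/Kw$, it holds for $F/K$, and the coordinates may be taken in any dense subfield of $F^h$.
\end{proposition}

\begin{proof}
In case (2), Theorem \ref{polynomial} makes $N_F=\Fr(F\ot L)$ a valued function field over $L$, for which Abhyankar's inequality is an equality. Its residue field contains $Fw$. So (F4) gives the first assertion in both cases.

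Let $\bar z_1,\dots,\bar z_r$ be coordinates for $(Fw)^h$. Lift them to $z_1,\dots,z_r$ in the given dense subfield, and put $K_1=K(z)^h$. By (F3), $F^h/K_1$ is immediate for $w$. Each $z_i$ is of transcendental type over $K(z_1,\dots,z_{i-1})^h$. To see this, let $\theta$ be algebraic over that field. If $w(\theta)<0$, then $0$ is closer to $z_i$ than $\theta$. Otherwise, lift an element closer to $\bar z_i$ than $\bar\theta$.

In case (1), $F^h$ is algebraic over $K_1$, and $(K(z),w)$ is defectless by (F4). Lemma \ref{unram} gives $F^h=K_1$. From now on we are in case (2).

\medskip\noindent{\bf Step 1. Lifting the variables.}
The graded field of $N_F$ is finitely generated over $\KK$ by (F4). Together with $\gr F^h$, it generates the graded field of $\Fr(F^h\ot L)$, by (F3). Apply Theorem \ref{polynomial} to $F^h$, with $V$ large enough. We obtain a polynomial ring
$$A=(\gr K_1)[\eta_1,\dots,\eta_d]\subset\omega(F^h)$$
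with the same graded field of fractions as $\omega(F^h)$. In particular, $r+d=n$. By Lemma \ref{abh}, $K_1$ is split over $K$, so $\omega(K_1)=\gr K_1$.

We construct $y_i\in F^h$ and polynomials $t_i$ over $K_1\ot L$ such that
\begin{equation}\label{lift}
\inn\bigl(y_i\ot1-t_i(y_1,\dots,y_{i-1})\bigr)=\eta_i .
\end{equation}
Put $R_i=K_1[y_1,\dots,y_i]$. If (\ref{lift}) holds up to $i$, then $R_i\ot L$ is generated over $K_1\ot L$ by elements with initial terms $\eta_1,\dots,\eta_i$. These are algebraically independent, so $y_1,\dots,y_i$ are algebraically independent over $K_1$, and
\begin{equation}\label{Ri}
\omega(R_i)=(\gr K_1)[\eta_1,\dots,\eta_i].
\end{equation}

Suppose $y_1,\dots,y_{i-1}$ have been found. Choose finite-dimensional spaces $W'\subset R_{i-1}$ and $W'\subset W\subset F^h$ such that $\eta_i\in\omega(W)$ and $\delta(\eta_i)-\eta_i\ot1\in\omega(W')\ot\HH$. The class of $\eta_i$ in $\omega(W/W')$ is non-zero and invariant. By Lemma \ref{inv}, it is the initial term of $y_i+W'$ for some $y_i\in W$. Since $W\ot L$ is split, we obtain (\ref{lift}) by subtracting an element of $W'\ot L$.

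For fixed $t_i$, conditions (\ref{lift}) are open in $(y_1,\dots,y_d)$. So we may take the $y_i$ in the given dense subfield. The remaining steps use only (\ref{lift}).

\medskip\noindent{\bf Step 2. The type of $y_i$.}
Put $\rho=\deg\eta_i$ and $t=t_i(y_1,\dots,y_{i-1})$. For a non-constant $g\in R_{i-1}[Y]$, consider
$$g(y_i)=\sum\nolimits_b\partial_bg(t)\,(y_i-t)^b .$$
There is no cancellation among the initial terms of the summands, and $\inn g(y_i)$ lies in $\gr F^h=\gr K_1$. Hence all summands with $b\ge1$ have norm greater than $w(g(y_i))$. Expanding $\partial_bg(y_i)$ in the same way, we get
$$w(\partial_bg(y_i))+b\rho>w(g(y_i)),\qquad\forall\,b\ge1 .$$
That is, $\epsilon(g)<\rho$ with respect to $w$.

Take a finite-dimensional $W'\subset R_{i-1}$ with $t\in W'\ot L$. By (N1), $\nu(y_i+W')\ge\rho$, so some $c\in W'$ satisfies $w(y_i-c)>\epsilon(g)$. By (\ref{eps}), $c$ is closer to $y_i$ than all roots of $g$, for $w$ and therefore for $v$. Thus $y_i$ is of transcendental type over $K(z,y_1,\dots,y_{i-1})^h$.

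\medskip\noindent{\bf Step 3. The coordinates generate.}
Put $E=K(z,y)^h$, and let $L'$ be a maximal immediate extension of $(L,w)$. The norm of the split $L$-space $F^h\ot L$ extends to $F^h\ot L'$ by declaring orthogonal bases to remain orthogonal. The graded algebra does not change, so we get a valuation $\nu$ on $N=\Fr(F^h\ot L')$. The minimality in (N3) still holds, since it can be checked on such bases.

Consider the subfields $N_0=L'(z,y)\subset M=\Fr(E\ot L')$ of $N$. By (\ref{Ri}), the algebraic extension $N/M$ is immediate. The field $N_0$ is defectless by (F4), and $M$ lies in its inertia field by (F3). By Lemma \ref{unram}, $N$ lies in the henselization of $M$.

Suppose that $f\in F^h$ has degree $m>1$ over $E$. As $E(f)\ot L'$ is a domain, $f$ has degree $m$ over $M$ as well. Since $f$ lies in the henselization of $M$, the valuation of $M$ has a second extension $\nu'\ne\nu$ to $M(f)$. It induces $w$ on $L'$, and also on $E(f)$, because $E$ is $w$-henselian. By (N3), $\nu'\ge\nu$ on $E(f)\ot L'$. Every element of $M(f)$ is an element of this ring divided by an element of $M$. So $\nu'\ge\nu$ on the field $M(f)$, which forces $\nu'=\nu$. This contradiction shows that $F^h=E$.
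\end{proof}

\subsection{Proof of the Main Theorem}
We prove the existence of coordinates for all $K$ of extremal type, by induction on $n$. We add the statement that, if $K$ is complete, they may be taken in any dense subfield of $F^h$. For $n=0$ we have $F=K$. Let $n\ge1$.

\medskip\noindent{\bf Case 1.} \emph{$F$ and $\widehat K$ are not linearly disjoint over $K$.}\medskip

Then $K$ is not complete. Since $F/K$ is regular, $M=F\widehat K$ has transcendence degree less than $n$ over $\widehat K$. It is finitely determined by Lemma \ref{inherit}, and $F^h$ is dense in $M^h$. By induction, $M^h=\widehat K(y)^h$ for coordinates $y$ in $F^h$. By density, each $y_i$ is of transcendental type over $K(y_1,\dots,y_{i-1})^h$.

The field $E=K(y)^h$ is dense in $M^h$. The extension $M^h/E$ is separable, because $\widehat K/K$ is separable by (F2). Let $z$ be a separating transcendence basis of $FE/E$. By (F5), $F^h=E(z)^h$. Each $z_j$ is a limit of elements of $E$, so it is of transcendental type over $E(z_1,\dots,z_{j-1})^h$.

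\medskip\noindent{\bf Case 2.} \emph{For some non-trivial coarsening $w$, the extension $F/K$ is $w$-Abhyankar and $Fw/Kw$ falls in Case 1.}\medskip

The extension $Fw/Kw$ is finitely determined by Lemma \ref{inherit}. We conclude by Case 1 and Proposition \ref{coord}.

\medskip\noindent{\bf Case 3.} \emph{Neither of the previous cases holds.}\medskip

Let $V$ be a subspace that generates $F$ and determines $v$, with basis $1=f_1,\dots,f_N$. Let $V_i$ be the span of $f_1,\dots,f_i$. For $i\ge2$, the set
$$C_i=\{v(f_i-g)\mid g\in V_{i-1}\}$$
is an initial segment of $vK$ without a maximum. Its stabilizer under translations is a convex subgroup. Let $H$ be the largest of these stabilizers, and let $w$ be the coarsening with value group $vK/H$.

For each $i$ and each positive $\ve\in wK$, the image of $C_i$ in $wK$ contains some $\gamma$ but not $\gamma+\ve$. Subtracting from each $f_i$ a corresponding element of $V_{i-1}$, we obtain an $N\ve$-orthogonal basis. Hence $V$ is almost split for $w$ if $wK$ is dense. If $wK$ is not dense, all these images have a maximum, and $V$ is split for $w$.

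We claim that $V$ is not split for $w$. Suppose that it is, so that $F/K$ is $w$-Abhyankar by Proposition \ref{trdeg}. Take $i$ such that $C_i$ has stabilizer $H$. We may assume that $w(f_i)=0$ and that $f_i$ is $w$-orthogonal to $V_{i-1}$. Then $H$ is a final segment of $C_i$, so $H\ne0$. The residue of $f_i$ lies in the closure of $\overline{V_{i-1}}$ in $Fw$, but not in $\overline{V_{i-1}}$. By (F5), $Fw$ and $\widehat{Kw}$ are not linearly disjoint. This puts us in Case 1 or Case 2, and proves the claim.

Thus $wK$ is dense and $V$ is almost split for $w$. For every proper coarsening $w'$ of $w$, the space $V$ is then split, and $F/K$ is $w'$-Abhyankar by Proposition \ref{trdeg}. As Cases 1 and 2 are excluded, Lemma \ref{almost} shows that $F^h$ is almost split for $w$. By Proposition \ref{trdeg}, condition (2) of Proposition \ref{coord} holds.

The function field $Fw/Kw$ is finitely determined by Lemma \ref{inherit}. Its transcendence degree is less than $n$ by Lemma \ref{abh}, since $V$ is not split. The induction hypothesis and Proposition \ref{coord} now give the coordinates, in any dense subfield.

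Finally, each $K(y_1,\dots,y_{i-1})^h$ is existentially closed in $K(y_1,\dots,y_i)^h$. Hence $K$ is existentially closed in $F^h$, and so in $F$.\qed

\subsection{Valuations that are not assumed finitely determined}
For large value groups, a condition on the coarsenings can replace finite determination.

\begin{theorem}
Suppose that $vK$ has no countable set of positive elements coinitial in $(vK)_{>0}$. If $F/K$ is $w'$-Abhyankar for all proper coarsenings $w'$ of $v$, then the conclusion of the Main Theorem holds for $F/K$.
\end{theorem}

\begin{proof}
The group $vK$ is dense and has no least non-zero convex subgroup. By Lemma \ref{almost}, $F^h$ is almost split for $w=v$. By Proposition \ref{coord}, it suffices to show that $\omega(F)$ has transcendence degree $n$.

Let $R$ be a finitely generated $K$-algebra with fraction field $F$, and let $(e_i)$ be a countable orthogonal basis of $R\ot L$. Suppose that any $n$ of the $e_i$ have algebraically dependent initial terms. Each $n$-tuple then admits a polynomial whose norm exceeds its Gauss value by a positive amount. There are countably many tuples, so some non-zero convex subgroup $H$ lies below all these amounts. Let $w'$ be the corresponding coarsening.

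The graded algebra of $R\ot L$ for the norm taken modulo $H$ is spanned by the initial terms of the $e_i$. So its transcendence degree over $\gr_{w'}L$ is less than $n$. But $\ve$-orthogonal $K$-bases, with $\ve\in H$, identify this algebra with $\gr_{w'}R\ot_{\gr_{w'}K}\gr_{w'}L$. The latter has transcendence degree $n$, because $F/K$ is $w'$-Abhyankar.
\end{proof}

Finite determination can fail for $n=2$. For instance, let $K$ be complete of rank one, and let $x_2$ be transcendental over $K(x_1)$ and lie in its completion. A small perturbation of $x_2$ then changes the valuation without changing it on a given finite-dimensional subspace. For such extensions, Theorem \ref{polynomial} still holds, but $\omega(F)$ may have transcendence degree less than $n$. This is where our method stops short of a full answer to \cite[Problem 13]{K25}.

\end{document}
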